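# The spectral dimension of nonperturbative propagators at all diffusion times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gluon propagator with a maximum at Euclidean momenta violates positivity, and its spectral dimension $D_S(T)$ is known to tend to one for long diffusion times $T$. We strengthen this to sharp statements for every $T$ and to an exact criterion. The return probability of a positive propagator in $d$ dimensions is a positive mixture of those of free $d$-dimensional fields, so a single value $D_S(T)<d$ proves positivity violation. For a class containing the Gribov, refined Gribov-Zwanziger and many other propagators with a maximum, the return probability in $d\ge4$ is a positive mixture of those of free *one-dimensional* fields, and $D_S(T)>1$ for all $T$. This fails in two and three dimensions, where we find the sharp bounds. For analytic inverse propagators, positivity is equivalent to explicit conditions on the long-time expansion of $D_S$.

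## I. Introduction

That the Landau gauge gluon propagator has no positive spectral representation has been known since the work of Oehme and Zimmermann [1]. The violation can show up in the ultraviolet tail, in complex poles as in the Gribov-Zwanziger framework [2,3], or in a maximum at Euclidean momenta, see [4] for a review.

Kern, Huber and Alkofer [5] studied it with the scale-dependent spectral dimension, a tool from quantum gravity [6,7]. Their main result is that a propagator with a (quadratic) maximum violates positivity and has $D_S(T)\to1$ for $T\to\infty$. They point out that this limit is not necessary for positivity violation. Indeed, the lattice-fitted refined Gribov-Zwanziger (RGZ) propagator has complex poles, yet its spectral dimension tends to four at both ends. Finite diffusion times were treated numerically.

The related results we know of concern limits or examples. A positive propagator cannot fall off faster than $1/p^2$ [8]. Belenchia *et al.* [9] therefore asked whether dimensional reduction is tied to negative-norm states, and noted a positive model in which $D_S$ rises above four. Sotiriou, Visser and Weinfurtner [10] reconstructed dispersion relations from $D_S$ by an inverse Laplace transform. The recent bounds of Ref. [11] use that the return probability itself is a mixture of exponentials. In our setting that is true of every propagator, positive or not.

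We obtain three results.

1. Positivity implies an infinite hierarchy of inequalities at every $T$, the first being $D_S(T)\ge d$ (Theorem 1). No further linear inequality exists.
2. For a large class of propagators with a maximum, the limit found in [5] is a strict lower bound for all $T$ if $d\geq 4$, and again the first member of a hierarchy. For $d=2,3$ the optimal bound is smaller than one (Theorem 2).
3. For analytic inverse propagators, the long-time expansion of $D_S$ decides positivity in both directions (Theorem 3).

The first two rest on one identity, which decomposes any trace of a function of the propagator into free-field traces.

Sec. II contains the general statements. Sec. III introduces the gluon propagators to which they are applied in Sec. IV, and Sec. V concludes. The proofs are collected in the appendices.

## II. General considerations

### A. The spectral dimension

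We work in flat Euclidean spacetime of dimension $d\ge2$ and write $a=d/2$ and $x=p^2$. The propagator $D(x)$ is smooth and positive for $x>0$, and $1/D(x)\ge c\,x^\epsilon$ at large $x$ for some $c,\epsilon>0$. As in [5], the inverse propagator is subtracted at its minimum:

$$F(x)=\frac1{D(x)}-m_0^2,\qquad m_0^2=\inf_{x>0}\frac1{D(x)} .\tag{1}$$

The return probability and the spectral dimension are

$$\mathcal P(T)=\int\!\frac{d^dp}{(2\pi)^d}\,e^{-TF(p^2)}=C_d\int_0^\infty\! dx\,x^{a-1}e^{-TF(x)},\qquad D_S(T)=-2T\frac{\mathcal P'(T)}{\mathcal P(T)}=2T\langle F\rangle .\tag{2}$$

Here $C_d^{-1}=(4\pi)^a\Gamma(a)$, and $\langle\cdot\rangle$ is the average with weight $x^{a-1}e^{-TF}$. We call $D$ *positive* if

$$D(x)=\int_{[0,\infty)}\frac{\rho(ds)}{x+s},\qquad\rho\ge0 .\tag{3}$$

We need the following standard facts [12].

- A function $f$ on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem, this holds exactly when $f$ is the Laplace transform of a positive measure on $[0,\infty)$. Products, finite-valued positive mixtures and pointwise limits of CM functions are CM. If $g'$ is CM, so is $e^{-g}$.
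- By a *Pick function* we mean a function $Y$ that is holomorphic in the cut plane $\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$, and has $\operatorname{Im}Y>0$ for $\operatorname{Im}z>0$. It is concave with $Y'>0$ on $(0,\infty)$. If $Y(0^+)$ is finite, then
$$Y(z)=Y(0^+)+bz+\int_{(0,\infty)}\frac{z}{z+s}\,\sigma(ds),\qquad b\ge0,\quad\sigma\ge0 .\tag{4}$$
- $D$ is positive if and only if $1/D$ is a Pick function.

### B. Positive propagators

**Lemma 1.** *Let $Y$ be a Pick function with $Y(0^+)$ finite and $Y(x)\ge c\,x^\epsilon$ at large $x$. There is a positive measure $\mu$ on $[Y(0^+),\infty)$ such that, for every measurable $\Phi\ge0$,*

$$\int d^dp\;\Phi\big(Y(p^2)\big)=\int\mu(dm)\int d^dp\;\Phi(p^2+m).\tag{5}$$

The representation (3) linearizes only $D$ itself. Eq. (5) linearizes the traces of all functions of $Y$ with one and the same measure. The choice $Y=F$ gives the first result.

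**Theorem 1.** *If $D$ is positive, then $T^{d/2}\mathcal P(T)$ is CM:*

$$\mathcal P(T)=\int_{[0,\infty)}\!\mu(dm)\,\frac{e^{-mT}}{(4\pi T)^{d/2}},\qquad D_S(T)=d+2T\,\frac{\int m\,e^{-mT}\mu(dm)}{\int e^{-mT}\mu(dm)} .\tag{6}$$

*In particular, $D_S(T)\ge d$ for all $T$, and $[D_S(T)-d]/T$ is nonincreasing. If $D_S(T)=d$ at one $T$, then $D$ is a free propagator. Any linear inequality between finitely many values of $\mathcal P$ and its derivatives that holds for all positive propagators follows from (6).*

Both statements are proved in App. A. The inequality $D_S\ge d$ alone is elementary and needs only the concavity of $F$. The full decomposition is what leads to Theorem 2.

It was expected in [5] that interactions respecting unitarity lower the spectral dimension. With the definition (2), they raise it at every scale. For propagators of the type considered here, Theorem 1 also answers the question of [9]: dimensional reduction at *any* diffusion time requires positivity violation.

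### C. Propagators with a maximum

A quadratic maximum alone gives no lower bound at finite $T$. For example, $F=(x-x_0)^2/\eta+(x-x_0)^{2n}/\eta^{2n}$ has $D_S(1)\to1/n$ for $\eta\to0$, as the substitution $x=x_0+\eta v$ shows. A condition on the analytic structure is therefore needed.

We say that $D$ belongs to the class $\mathcal Q$ if $F$ is holomorphic in the cut plane and

$$F(z)\notin[0,\infty)\quad\text{for }\operatorname{Im}z\ne0 .\tag{7}$$

In words, the propagator takes the values between zero and its Euclidean supremum only at real $p^2$. Positivity would forbid *all* real values at nonreal $p^2$, so $\mathcal Q$ contains the positive propagators. It also allows a maximum, complex poles, and spectral functions of either sign, see Sec. III.

**Lemma 2.** *$D\in\mathcal Q$ if and only if $F=Y^2$ with a Pick function $Y$. Then either $Y(0^+)=0$ and $D$ is decreasing, or $Y$ has a simple zero $x_0>0$ and $D$ has a quadratic maximum there.*

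We can thus apply Lemma 1 to the signed square root of $F$. This reduces the whole class to the inverse propagators $(x+m)^2$, whose value of $2T\langle F\rangle$ is $\Delta_d(m\sqrt T)$ with

$$\Delta_d(\zeta)=\frac{2\int_\zeta^\infty dy\,(y-\zeta)^{a-1}y^2e^{-y^2}}{\int_\zeta^\infty dy\,(y-\zeta)^{a-1}e^{-y^2}} .\tag{8}$$

**Theorem 2.** *Let $D\in\mathcal Q$.*

*(a) For $d\ge4$, the function*

$$W(T)=T\,\mathcal P(T)\,[D_S(T)-1]\tag{9}$$

*is CM and strictly positive. Hence $D_S(T)>1$ for all $T$, the function $T^{1/2}\mathcal P(T)$ is CM, and $[D_S(T)-1]/T$ is nonincreasing.*

*(b) For $d=2,3$, one has $D_S(T)\ge\delta_d:=\min_{\zeta\in\mathbb R}\Delta_d(\zeta)$ for all $T$. Here $0<\delta_d<1$, and the bound is attained in $\mathcal Q$.*

*(c) If $D$ has a maximum at $x_0>0$, then $D_S(T)\to1$ for $T\to\infty$. Otherwise $D_S(T)\ge d/2$ for all $T$.*

The proof is given in App. B. The limit in (c) is the result of [5], and it shows that the bound in (a) is optimal. By Bernstein's theorem, (a) says that $\mathcal P(T)$ is exactly a positive mixture of the one-dimensional free return probabilities $(4\pi T)^{-1/2}e^{-mT}$.

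In four dimensions with $D(0^+)\neq0$, the excess over one is

$$D_S(T)=1+\frac{1}{32\pi^2\,T\,\mathcal P(T)}\int\mu(dm)\,e^{-Tm^2},\tag{10}$$

where $\mu$ is the measure of Lemma 1 for $Y$. Four is the lowest dimension for which (a) holds, because the radial weight $\max(x,0)^{d/2-1}$ is convex only for $d\ge4$.

### D. Long diffusion times

Complete monotonicity in Theorem 1 is necessary for positivity but not sufficient (App. C gives an example). The missing conditions are nonlinear, and they can be read off from the tail of $D_S$.

Assume that $1/D$ is analytic at every point of $[0,\infty)$. Then $D_S(\infty)$ exists. If it equals $d$, there is an asymptotic expansion

$$D_S(T)\sim d+\sum_{n\ge1}c_nT^{-n}.\tag{11}$$

From it we define a formal power series $A(E)=\sum_nA_nE^n$ and numbers $M_n$ by

$$\sum_{n\ge0}\frac{\Gamma(a+1+n)}{\Gamma(a+1)}A_nt^n=\exp\sum_{n\ge1}\frac{c_nt^n}{2n},\qquad M_n=\frac{(-1)^n}{n+1}\,[E^n]\,A(E)^{-(n+1)/a},\tag{12}$$

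where $[E^n]$ extracts the coefficient of $E^n$. Each $M_n$ is a polynomial in $c_1,\dots,c_n$.

**Theorem 3.** *Let $1/D$ be analytic on $[0,\infty)$. Then $D$ is positive if and only if $D_S(\infty)=d$ and the matrices $(M_{i+j})_{0\le i,j\le n}$ and $(M_{i+j+1})_{0\le i,j\le n}$ are positive semidefinite for all $n$.*

The first two nontrivial conditions are

$$c_1\ge0,\qquad c_2\le\frac{2}{d}\,c_1^2 .\tag{13}$$

The Hankel conditions come from the Stieltjes moment problem [13], and positivity constraints on the low-momentum coefficients of propagators are familiar [14]. The inversion in (12) is in the spirit of [10]. Theorem 3 shows that $D_S$ alone suffices, with no assumption that $D$ is monotonic. The criterion $D_S(\infty)=1$ of [5] is one way in which its first condition can fail.

## III. Input

### A. Negative spectral functions

Consider a twice-subtracted dispersion relation with a nonpositive discontinuity. In units of the subtraction point,

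$$\frac1{D(x)}=\alpha+\beta x+\int_{[0,\infty)}\frac{(x-1)^2}{x+s}\,\nu(ds),\tag{14}$$

where $\nu\ge0$ is nonzero and $\int\nu(ds)/(1+s)<\infty$. These propagators belong to $\mathcal Q$, and their $F$ is strictly convex (App. D).

The Gribov propagator $x/(x^2+\lambda^4)$ [2] is of this form. So is the RGZ propagator [3],

$$\frac1{D(x)}=\frac{x^2+u^2x+t^2}{C(x+s_0)}=\frac1C\Big(x+u^2-s_0+\frac{\kappa}{x+s_0}\Big),\qquad\kappa=s_0^2-u^2s_0+t^2,\tag{15}$$

whenever $\kappa>0$, and in particular whenever its poles are complex. Another example is the one-loop gluon propagator of the massive Yang-Mills model, whose spectral function is negative [15], for parameters without Euclidean poles.

### B. Spectral functions of either sign

If a propagator with a maximum is known on the timelike axis, membership in $\mathcal Q$ can be tested there. The method is the argument principle, used in [15] to count complex poles.

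**Lemma 3.** *Let $F$ be holomorphic in the cut plane and continuous on the closed upper half-plane. Suppose that*

1. *the only zero of $F$ on $[0,\infty)$ is a double zero $x_0>0$;*
2. *$F(z)/|F(z)|-z/|z|\to0$ uniformly for $|z|\to\infty$;*
3. *$F(-s+i0)\notin[0,\infty)$ for $s>0$, and $\operatorname{Im}F(-s+i0)<0$ for small $s>0$.*

*Then $D\in\mathcal Q$.*

Since $\operatorname{Im}F(-s+i0)=\pi\rho(s)/|D|^2$, the last condition says that the spectral density starts out negative and that $D$ lies outside $[0,D(x_0)]$ wherever the density vanishes. The number of sign changes is not restricted.

### C. The perturbative tail

In four-dimensional Yang-Mills theory, $D\sim(\ln x)^\gamma/x$ with $\gamma=-13/22$ and $x$ in units of $\Lambda_{\rm YM}^2$. We use this in the form

$$\frac{xF'(x)}{F(x)}=1-\frac{\gamma+o(1)}{\ln x},\qquad x\to\infty .\tag{16}$$

## IV. Results

We begin with the propagators (14). Convexity gives the upper bound $D_S<d$ (App. D), and Theorem 2 gives the lower bounds. For $d\ge4$ and all $T$,

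$$1<D_S(T)<d\quad\text{with a maximum},\qquad \frac d2\le D_S(T)<d\quad\text{without one}.\tag{17}$$

For $d=2,3$ the first lower bound becomes $D_S\ge\delta_d$. By Theorem 1, positivity violation is visible at every diffusion time for all of these propagators.

The RGZ fit [16] used in [5] has $C=0.784$, $s_0=2.508\,\mathrm{GeV}^2$, $t=0.720\,\mathrm{GeV}^2$ and $u=0.768\,\mathrm{GeV}$. Here $\kappa>0$ because $s_0>u^2$. There is no maximum, because $F'(0)=(u^2s_0-t^2)/(Cs_0^2)>0$. The criterion of [5] is silent, whereas (17) gives $2\le D_S(T)<4$. Theorem 3 detects the violation through the first coefficient of the tail,

$$c_1=-\frac{12\,C\kappa s_0}{(u^2s_0-t^2)^2}<0 .$$

For the modified value $u=0.15\,\mathrm{GeV}$ of [5], one has $u^2s_0<t^2$ and a maximum appears. Then $1<D_S(T)<4$ for all $T$, and (10) holds.

Next we turn to short times. Any propagator obeying (16), whether or not it is in $\mathcal Q$, has (App. D)

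$$D_S(T)=d+\frac{d\,\gamma+o(1)}{\ln(1/T)},\qquad T\to0 .\tag{18}$$

This proves the proportionality of $d-D_S$ to $\gamma$ that was observed in [5], and fixes the constant. For the gluon, $4-D_S\simeq(26/11)/\ln[1/(T\Lambda_{\rm YM}^2)]$. Together with Theorem 1 this reproduces the positivity violation of Ref. [1]. The slight decrease of $D_S$ at short times and its limit one at long times thus violate the same inequality.

Finally, consider the Dyson-Schwinger solutions of [5]. By Theorem 1, each value $D_S(T)<d$ on their curves certifies positivity violation on its own. We have not established that these solutions belong to $\mathcal Q$, since they are given at Euclidean momenta only. Theorem 2 provides a test: in four dimensions, a value $D_S(T)\le1$ would prove that a propagator violates (7) or has an inverse that is not holomorphic in the cut plane.

## V. Conclusions

The link between the spectral dimension and positivity holds at all diffusion times. A positive propagator has the return probability of a mixture of free $d$-dimensional fields, and never shows dimensional reduction. In $d\geq4$, a propagator of class $\mathcal Q$ has the return probability of a mixture of free one-dimensional fields, and stays strictly above one. For analytic inverse propagators, the long-time tail of $D_S$ decides positivity completely.

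Theorems 1 and 2 require no regularity at $p^2=0$, so infrared logarithms and scaling solutions are allowed. Euclidean invariance, on the other hand, is essential. The Coulomb gauge type propagator $1/(p_0^2+\mathbf p^2+\lambda^4/\mathbf p^2)$ has a maximum at nonzero momentum but is reflection positive in time. Its return probability factorizes, and $D_S(\infty)=2$. Extensions to noncovariant gauges therefore need separate statements.

## Appendix A: Decomposition into free fields

*Proof of Lemma 1.* After shifting $Y$, $\Phi$ and $m$, we may assume $Y(0^+)=0$. The substitution $x=\lambda/T$ gives

$$R(T):=(4\pi T)^a\!\int\!\frac{d^dp}{(2\pi)^d}\,e^{-TY(p^2)}=\frac1{\Gamma(a)}\int_0^\infty d\lambda\,\lambda^{a-1}e^{-g_\lambda(T)},\qquad g_\lambda(T)=T\,Y(\lambda/T).$$

The growth condition makes $R$ finite. From (4),

$$g_\lambda(T)=b\lambda+\int\frac{\lambda T}{\lambda+sT}\,\sigma(ds),\qquad g_\lambda'(T)=\int\frac{\lambda^2}{(\lambda+sT)^2}\,\sigma(ds).$$

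Thus $g'_\lambda$ is CM. This is the known invariance of complete Bernstein functions under $Y(x)\mapsto xY(1/x)$ [12]. It follows that $e^{-g_\lambda}$ and $R$ are CM, so $R(T)=\int e^{-mT}\mu(dm)$ with $\mu\ge0$.

This is (5) for $\Phi(y)=e^{-Ty}$ and all $T>0$. Each side of (5) is the integral of $\Phi$ against a positive measure on $[0,\infty)$. The two measures have the same finite Laplace transform and hence coincide. ∎

*Proof of Theorem 1.* If $D$ is positive, $F$ is a Pick function with $F(0^+)=0$, and Lemma 1 gives (6). The ratio in (6) is the mean of $m$ under the normalized weight $e^{-mT}\mu(dm)$. It is nonnegative, and its $T$-derivative is minus the variance.

If the mean vanishes at one $T$, then $\mu$ is concentrated at $m=0$. By (5), the volume of $\{p:F(p^2)\le E\}$ is then proportional to $E^a$. Since $F$ is increasing, it is linear.

For the last statement, fix $m\ge0$ and take $F_s(x)=x+mx/(x+s)$ with $s>0$. This is a Pick function, so $1/F_s$ is positive. For $s\to0$, dominated convergence shows that its return probability and all derivatives converge to those of $(4\pi T)^{-a}e^{-mT}$. A linear inequality valid for all positive propagators therefore holds for these functions. It is homogeneous without loss of generality, because rescaling $x$ multiplies $\mathcal P$ by an arbitrary positive constant. Hence it holds for all their positive mixtures. ∎

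## Appendix B: Bounds for the class $\mathcal Q$

*Proof of Lemma 2.* One branch of the square root maps $\mathbb C\setminus[0,\infty)$ holomorphically onto the upper half-plane. By (7), it defines $Y=\sqrt F$ with $\operatorname{Im}Y>0$ for $\operatorname{Im}z>0$. When $z$ approaches $(0,\infty)$,

$$2(\operatorname{Im}Y)^2=|F|-\operatorname{Re}F\to0 .$$

By the Schwarz reflection principle, $Y$ extends to a Pick function. Conversely, the square of a nonreal number is never in $[0,\infty)$.

Since $Y'>0$ and $F\to\infty$, we have $Y\to+\infty$. The condition $\inf Y^2=0$ leaves only the two stated alternatives. ∎

*Proof of Theorem 2.* Suppose first that $Y(0^+)$ is finite. Apply Lemma 1 with $\Phi(y)=e^{-Ty^2}$ and with $\Phi(y)=2Ty^2e^{-Ty^2}$, and substitute $y=x+m$:

$$\begin{aligned}\mathcal P&=C_d\int\mu(dm)\int_m^\infty dy\,(y-m)^{a-1}e^{-Ty^2},\\ D_S\,\mathcal P&=C_d\int\mu(dm)\int_m^\infty dy\,(y-m)^{a-1}\,2Ty^2e^{-Ty^2}.\end{aligned}\tag{B1}$$

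Both are finite. Therefore $D_S(T)$ is a weighted average of $\Delta_d(m\sqrt T)$ over $m\ge Y(0^+)$, and $D_S\ge\inf\Delta_d$.

Subtracting the two lines and using $\partial_y^2e^{-Ty^2}=2T(2Ty^2-1)e^{-Ty^2}$, we get

$$W(T)=\frac{C_d}2\int\mu(dm)\int_m^\infty dy\,(y-m)^{a-1}\,\partial_y^2e^{-Ty^2}.$$

Two integrations by parts turn the inner integral into

$$e^{-Tm^2}\quad(d=4),\qquad\quad(a-1)(a-2)\int_m^\infty dy\,(y-m)^{a-3}e^{-Ty^2}\quad(d>4).$$

Both are CM in $T$. So $W$ is CM for $d\ge4$, and (10) follows.

Now let $Y(0^+)=-\infty$, which is the case $D(0^+)=0$. The steps above did not use $\inf F=0$, so they apply to the Pick functions $Y(x+\eta)$ with $\eta>0$. The corresponding return probability is

$$C_d\int_\eta^\infty dx\,(x-\eta)^{a-1}e^{-TF(x)} .$$

For $\eta\to0$ it converges monotonically to $\mathcal P$, and the same holds with an extra factor $F$ in the integrand. The bound $D_S\ge\inf\Delta_d$ and the complete monotonicity of $W$ pass to the limit.

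(a) A CM function is strictly positive or identically zero. If $W\equiv0$, then $\mathcal P\propto T^{-1/2}$. But $Y$ is concave, so $F\le c\,x^2$ at large $x$. This gives $\mathcal P\ge c'\,T^{-a/2}$ at small $T$, a contradiction since $a/2\ge1$. Hence $W>0$.

Furthermore, $-(T^{1/2}\mathcal P)'=\tfrac12T^{-3/2}W$ is CM, so $T^{1/2}\mathcal P$ is CM. The monotonicity of $(D_S-1)/T$ follows from the variance argument of App. A.

(b) For $\zeta\ge0$, integration by parts with the weight $x^{a-1}e^{-(x+\zeta)^2}$ gives

$$a=\langle2x(x+\zeta)\rangle\le\langle2(x+\zeta)^2\rangle=\Delta_d(\zeta).\tag{B2}$$

For $\zeta\to-\infty$, dominated convergence gives $\Delta_d\to1$. In two dimensions,

$$\Delta_2(\zeta)=1+\frac{\zeta\,e^{-\zeta^2}}{\int_\zeta^\infty dy\,e^{-y^2}}<1\qquad\text{for }\zeta<0 .$$

In three dimensions, expanding $(y-\zeta)^{1/2}$ in $y/\zeta$ gives $\Delta_3=1-1/(8\zeta^2)+O(\zeta^{-4})$ for $\zeta\to-\infty$.

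In both cases $\Delta_d$ is continuous and positive, so it attains a minimum $\delta_d\in(0,1)$ at some $\zeta_*<0$. A propagator with $F=(x-x_0)^2$ belongs to $\mathcal Q$ and has $D_S=\delta_d$ at $T=\zeta_*^2/x_0^2$.

(c) Without a maximum, $Y(0^+)=0$. Only $m\ge0$ occurs in (B1), and (B2) gives $D_S\ge a$.

With a maximum, let $X$ be the inverse function of $Y$. Then $\mathcal P=C_d\int dy\,X^{a-1}X'e^{-Ty^2}$, where $X^{a-1}X'$ is continuous and positive at $y=0$. Laplace's method gives $D_S\to1$. ∎

## Appendix C: Positivity from the long-time expansion

*Proof of Theorem 3.* The analytic function $F\ge0$ tends to infinity, so it has finitely many zeros on $[0,\infty)$, and at least one. By Laplace's method, a zero of order $n$ contributes to $\mathcal P$ a term asymptotic to $B\,T^{-k}$ with $B>0$, and to $-T\mathcal P'$ a term asymptotic to $kB\,T^{-k}$. Here $k=a/n$ for a zero at the origin. For a zero at $x_0>0$, the order $n$ is even and $k=1/n$.

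Thus $D_S(\infty)$ is the smallest value of $2k$. It equals $d$ exactly when the only zero of $F$ is a simple one at the origin.

In that case let $G$ be the local inverse of $F$, and write

$$F'(0)\,G(E)=E\,A(E)^{1/a},\qquad A(0)=1,$$

with $A$ analytic at $0$. For small $E_1>0$,

$$\mathcal P(T)=\frac{C_d}{a}\int_0^{E_1}dE\,(G^a)'(E)\,e^{-TE}+O(e^{-TE_1}).$$

Watson's lemma gives $T^a\mathcal P\sim\text{const}\cdot\sum_n\Gamma(a+1+n)A_nT^{-n}$. Applied to $\mathcal P'$, it gives the termwise derivative. This proves (11) and shows that $A$ is the series defined in (12).

Lagrange inversion of $\xi=E\,A(E)^{1/a}$ now yields the convergent Taylor series

$$F(x)=\sum_{n\ge0}(-1)^nM_n\,\xi^{n+1},\qquad\xi=F'(0)\,x .\tag{C1}$$

By Stieltjes' theorem [13], the two families of Hankel matrices are positive semidefinite exactly when $M_n=\int v^n\tau(dv)$ for a positive measure $\tau$ on $[0,\infty)$.

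Suppose $D$ is positive. Then $F$ is increasing and concave, so its only zero is a simple one at the origin. The change of variable $v=1/(F'(0)s)$, with the term $bx$ placed at $v=0$, turns (4) into

$$F(x)=\int\frac{\xi}{1+v\xi}\,\tau(dv),\qquad\tau\ge0 .\tag{C2}$$

Taking derivatives at $\xi\to0^+$ identifies the moments of $\tau$ with the $M_n$.

Conversely, suppose $M_n=\int v^n\tau(dv)$. Since (C1) converges near zero, $M_n\le KU^n$ for some constants $K$ and $U$. Hence $\tau$ is supported in $[0,U]$. Summing (C1) gives (C2) for small $x$, and analyticity extends it to all $x>0$. So $1/D=m_0^2+F$ is a Pick function, and $D$ is positive. ∎

The lowest orders of (12) are

$$M_0=1,\qquad M_1=\frac{c_1}{2a(a+1)},\qquad M_2-M_1^2=\frac{c_1^2-a\,c_2}{4a^2(a+1)(a+2)},$$

which gives (13).

To see that the nonlinear conditions are needed, take

$$F(x)=x\Big(1+\frac2{1+x}-\frac1{1+2x}\Big).$$

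With $w=T/\lambda$, the function $g_\lambda(T)=TF(\lambda/T)$ has the CM derivative

$$g_\lambda'=\frac2{(1+w)^2}-\frac2{(2+w)^2}=2\int_0^\infty dv\,v\,(e^{-v}-e^{-2v})\,e^{-wv}.$$

As in App. A, $T^{d/2}\mathcal P$ is therefore CM in every dimension. However, $F=2x-2x^3+\dots$ gives $M_1=0$ and $M_2=-1/4$, so the propagator is not positive.

## Appendix D: Details on the input

*The propagators (14) belong to $\mathcal Q$.* For $x_1>0$,

$$\frac{F(z)-F(x_1)}{z-x_1}=\beta+\int\Big[1-\frac{(1+s)^2}{(z+s)(x_1+s)}\Big]\nu(ds)$$

has positive imaginary part for $\operatorname{Im}z>0$. Moreover, $F''(x)=2\int(1+s)^2(x+s)^{-3}\nu(ds)>0$.

If $D$ has a maximum, choose $x_1=x_0$. Then $F$ is a product of two factors with arguments in $(0,\pi)$, which gives (7).

Otherwise $F(0^+)=0$, and the limit $x_1\to0$ shows $\operatorname{Im}[F(z)/z]\ge0$. The inequality is strict because $F(z)/z$ is not constant. The same argument then applies to $F=z\cdot(F/z)$.

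*The upper bound in (17).* Let $x_0\ge0$ be the position of the minimum of $F$. Strict convexity gives $F(x)<(x-x_0)F'(x)$ for $x\ne x_0$. Integration by parts gives

$$T\!\int_0^\infty\! dx\,x^{a-1}(x-x_0)F'e^{-TF}\le\int_0^\infty\! dx\,\big[a\,x^{a-1}-(a-1)x_0x^{a-2}\big]e^{-TF}.$$

The omitted boundary term is $-x_0e^{-TF(0^+)}\le0$ for $d=2$ and vanishes for $d>2$. Hence $D_S=2T\langle F\rangle<2T\langle(x-x_0)F'\rangle\le d$.

*Proof of Lemma 3.* Follow $\arg F$ counterclockwise around a large upper half-disk, indented above $x_0$.

- Along the cut it starts at $\pi+o(1)$. By condition 3 it stays in $(0,2\pi)$ and ends at $2\pi$.
- It decreases by $2\pi$ on passing above the double zero.
- It increases by $\pi+o(1)$ on the large arc.

The winding number is zero, so $F$ has no zeros in the upper half-plane. Thus $\arg F$ is a bounded, nonconstant harmonic function there, with boundary values in $[0,2\pi]$. By the Poisson formula it lies strictly between $0$ and $2\pi$. This is (7). ∎

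*Proof of Eq. (18).* For small $T$, let $x_T$ be the large solution of $TF(x_T)=1$. By (16), $\ln x_T\sim\ln(1/T)$.

Split the integrals in (2) at $\sqrt{x_T}$. The lower part is $O(x_T^{a/2})$ because $e^{-TF}$ and $TFe^{-TF}$ are bounded. Integrating by parts in the upper part gives

$$(D_S-d)\int_0^\infty dx\,x^{a-1}e^{-TF}=2\int_{\sqrt{x_T}}^\infty dx\,x^{a-1}\,T\,(F-xF')\,e^{-TF}+O(x_T^{a/2}).$$

Set $x=x_Tv$. By (16), $F-xF'=F\,[\gamma+o(1)]/\ln x$, and $TF(x_Tv)\to v$ for fixed $v$. On the upper range and for small $T$, the quantity $TF(x_Tv)$ lies between $v^{1/2}$ and $v^{3/2}$, and $\ln x_T/\ln x\le2$.

Dominated convergence therefore applies. The integral on the left is asymptotic to $x_T^a\,\Gamma(a)$, and the right side equals $2x_T^a\,\Gamma(a+1)\,[\gamma+o(1)]/\ln x_T$. Their ratio gives (18). ∎
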